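\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{Uniqueness for porous medium type equations with measurable coefficients and measure data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small{\bf Abstract:} We show that every finite positive measure $\mu$ determines exactly one nonnegative solution of $\partial_tu-\dv(a(t,x,u)\nabla u^m)=\mu$. The matrix $a$ is uniformly elliptic, merely measurable in $(t,x)$ and Lipschitz in $\log u$, and $m$ is any exponent in the optimal range $m>(d-2)^+/d$. No capacity condition is imposed on $\mu$. The key step is a local inequality: the measure of the minimum of two supersolutions dominates the minimum of their measures. We also obtain $L^1$ contraction, stability under weak convergence of the data, convergence to the fundamental solution for large times, and solvability of the obstacle problem. Uniqueness can fail if $a$ is only H\"older continuous in $\log u$.}
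\medskip

\noindent{\small{\bf Keywords:} Quasilinear parabolic equation, Measure data, Measurable coefficients, Porous medium equation, Uniqueness, Obstacle problem.}
\medskip

\noindent{\small{\bf Mathematics Subject Classification:} Primary 35K59, 35R06, Secondary 35A02, 35K65.}

\section{Introduction}

Fix $d\ge1$, an exponent $m>(d-2)^+/d$ and a finite positive Borel measure $\mu$ on $[0,\infty)\times\R^d$. We study nonnegative solutions of
\begin{equation}\label{eq}
\partial_tu-\dv\big(a(t,x,u)\nabla u^m\big)=\mu\quad\text{in }\R^{1+d},\qquad u=0\quad\text{for }t<0 .
\end{equation}
The part of $\mu$ carried by $\{t=0\}$ is the initial datum. The matrix $a$ is measurable and need not be symmetric. For $z=(t,x)$, $\xi\in\R^d$ and $s,s'>0$ it satisfies
\begin{gather}
a(z,s)\xi\cdot\xi\ge\Lambda^{-1}|\xi|^2,\qquad |a(z,s)\xi|\le\Lambda|\xi|,\label{ell}\\
|a(z,s)-a(z,s')|\le\Lambda|\log s-\log s'|.\label{lip}
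\end{gather}
Condition \eqref{lip} is void when $a=a(t,x)$. In that case \eqref{eq} is the porous medium equation ($m>1$) or the fast diffusion equation ($m<1$) with bounded measurable coefficients.

For $m=1$ and $a=a(t,x)$ the operator is linear. Klimsiak \cite{Kl} treated its semilinear perturbations, with measures of finite energy, and the related obstacle problem by backward stochastic differential equations. That approach rests on the fundamental solution of a fixed linear operator and on Aronson's estimates \cite{Ar}. When the operator depends on the solution and the measure is arbitrary, a more basic question comes first: does the measure determine the solution?

The distributional formulation alone is insufficient even for linear equations \cite{Se}, so one imposes conditions on the truncations of $u$. For monotone operators this gives uniqueness if $\mu$ does not charge sets of zero capacity \cite{DPP,PPP}. For general measures the elliptic question, raised in \cite{DMOP}, was answered only recently. De Filippis, Kuusi and Mingione \cite{DKM} treat asymptotically homogeneous operators, and Hara \cite{Ha} treats the $p$-Laplacian.

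If $a$ is the identity, uniqueness for \eqref{eq} with a measure as initial datum is due to Pierre \cite{Pi} and to Dahlberg and Kenig \cite{DK1,DK2}. See \cite{GMPS} for rough weights independent of time. The potential and duality methods used for these equations require a fixed linear elliptic operator which commutes with $\partial_t$. For coefficients measurable in $(t,x)$, existence and potential estimates are known \cite{BDG1,BDG2,St}. To our knowledge uniqueness was open, even for a Dirac mass, both for $a=a(t,x)$ with $m\ne1$ and for $a=a(t,x,u)$ with $m=1$.

Our main result (Theorem \ref{main}) is local. Let $u,v$ be nonnegative, possibly unbounded, supersolutions in an open set, and let $\mu_u,\mu_v$ be the measures obtained by applying the operator to them. Then
\begin{equation}\label{min}
\mu_{u\wedge v}\ge\mu_u\wedge\mu_v .
\end{equation}
We deduce (Theorem \ref{cauchy}) that \eqref{eq} has exactly one solution for every $\mu$, that it depends continuously on $\mu$ in the weak topology, and that two solutions satisfy
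\[
\int_{\R^d}(u-v)^+(t,x)\,dx\le(\mu_u-\mu_v)^+([0,t]\times\R^d).
\]
In particular there is a unique fundamental solution of each mass. It attracts in $L^1$ all solutions of that mass (Theorem \ref{asym}). For $a=I$ this large time behaviour goes back to Friedman and Kamin \cite{FK}. Inequality \eqref{min} also yields a least supersolution above a measurable obstacle (Theorem \ref{obst}).

The range of $m$ cannot be enlarged, because for $m\le(d-2)/d$ there is no fundamental solution even when $a=I$ \cite{BF}. Condition \eqref{lip} cannot be replaced by a H\"older condition with any exponent less than one (Proposition \ref{example}). We do not treat signed measures, and our arguments are analytic rather than probabilistic.

The idea of the proof is as follows. If \eqref{min} fails, its defect $\nu$ is a common source for $(u-v)^+$ and $(v-u)^+$. This source must lie where $u+v$ is unbounded. After rescaling around a typical point of $\nu$, almost no flux crosses $\{u=v\}$. Then $u\one_{\{u>v\}}$ and $v\one_{\{v>u\}}$ obey the energy inequalities of supersolutions. Two such functions with disjoint supports cannot both be nontrivial, since each has to spread over the other. Hence $\nu$ is small at that scale, and an iteration shows that $u+v$ was bounded in the mean after all.

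The ratio of two solutions and localization at typical points of the measure are used in \cite{DKM,Ha}, and the measure of the minimum is central in \cite{Ha}. Those papers control the ratio through homogeneity: a multiple of a solution solves, at least asymptotically, the same equation with a multiple of the datum. This is false for \eqref{eq}. Moreover, our solutions may vanish on open sets adjacent to the source. Section \ref{sep} deals with both difficulties. The spreading argument there adapts the expansion of positivity of DiBenedetto, Gianazza and Vespri \cite{DGV}. The iteration uses an excess decay estimate of the kind familiar from \cite{DM}.
\medskip

We use the following notation. $B_r(x)=x+(-r,r)^d$, and for $z=(t,x)$ and $\lambda>0$,
\[
Q^\lambda_r(z)=(t-\lambda^{1-m}r^2,t+\lambda^{1-m}r^2)\times B_r(x).
\]
We omit $\lambda=1$ and the centre $0$. The gradient acts on $x$. By $|E|$ we denote Lebesgue measure, by $(w)_E$ the mean of $w$ over $E$, and by $\|\mu\|$ total mass. We put $A(z,s)=ms^{m-1}a(z,s)$ and often suppress $z$. Positive constants $c,C$ may always depend on $d,m,\Lambda$.

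\section{Supersolutions}\label{sup}

Let $\Omega\subset\R^{1+d}$ be open and let $u\ge0$ be locally in $L^\infty_tL^1_x$. Suppose that $\nabla(u\wedge k)^m\in L^2_{loc}$ for all $k>0$. The truncations define $\nabla u^m$ almost everywhere. We set
\[
F_u=a(\cdot,u)\nabla u^m,\qquad \mu_u=\partial_tu-\dv F_u ,
\]
with $F_u=0$ on $\{u=0\}$. We call $u$ a \emph{supersolution}, and write $u\in\cS(\Omega)$, if moreover $F_u\in L^1_{loc}$ and $\mu_{u\wedge k}\ge0$ for every $k>0$. Defining unbounded supersolutions through their truncations is customary, cf.\ \cite{KL}. Since $F_{u\wedge k}=\one_{\{u<k\}}F_u$, the measures $\mu_{u\wedge k}$ converge vaguely to $\mu_u$ as $k\to\infty$ and to $0$ as $k\to0$. In particular $\mu_u$ is a positive Radon measure.

\begin{lemma}\label{chain}
Let $y=(y_1,y_2)$ take values in a compact convex set on which $B$ is of class $C^{1,1}$, and let $B_i=\partial B/\partial y_i$. Suppose that $\nabla y_i,J_i\in L^2_{loc}$ and $\partial_ty_i-\dv J_i=\tau_i+\phi_i$, where $\tau_i$ is a signed Radon measure and $\phi_i\in L^1_{loc}$. Then
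\[
\partial_tB(y)-\dv\sum_iB_i(y)J_i+\sum_iJ_i\cdot\nabla B_i(y)=\sum_i\big(B_i(y)\phi_i+\tilde\tau_i\big),
\]
where $|\tilde\tau_i|\le\|B_i\|_\infty|\tau_i|$. If $0\le B_i\le1$, then $-\tau_i^-\le\tilde\tau_i\le\tau_i^+$.
\end{lemma}

\begin{proof}
Mollify the equations in $(t,x)$ and multiply by $B_i(y^\eps)$. In $L^2_{loc}$, $J_i^\eps\to J_i$ strongly and $\nabla B_i(y^\eps)\to\nabla B_i(y)$ weakly. Take for $\tilde\tau_i$ a vague limit of $B_i(y^\eps)\tau_i^\eps$ along a subsequence.
\end{proof}

We also use the lemma for a single function. For $u\in\cS(\Omega)$, $h\in C^1_c(0,\infty)$ and $H'=h$, define
\begin{equation}\label{muh}
\mu_u[h]=\partial_tH(u)-\dv(h(u)F_u)+h'(u)F_u\cdot\nabla u .
\end{equation}
This expression is linear in $h$ and plays the role of $h(u)\mu_u$.

\begin{lemma}\label{basic}
Let $u,v\in\cS(\Omega)$.
\begin{enumerate}
\item[\rm(i)] If $0\le h\le1$, then $0\le\mu_u[h]\le\mu_u$. If also $\mu_u(E)<\infty$, then $\mu_u[h(\cdot/\lambda)](E)\to0$ as $\lambda\to\infty$ and as $\lambda\to0$.
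\item[\rm(ii)] For $0\le\eta\in C_c^\infty(\Omega)$ and $s>0$,
\[
\int_{\{s<u<2s\}}|\nabla u^m|^2\eta\le C_\eta s^m\int_{\supp\eta}\big(u\wedge2s+\one_{\{u<2s\}}|F_u|\big).
\]
\item[\rm(iii)] $u\wedge v\in\cS(\Omega)$, and $\mu_{u\wedge v\wedge k}\ge\mu_{u\wedge k}\wedge\mu_{v\wedge k}$ for all $k>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $0<b<k$ let $\bar u=b\vee(u\wedge k)$. Then $\nabla\bar u\in L^2_{loc}$ and $\mu_{\bar u}=\mu_{u\wedge k}-\mu_{u\wedge b}$.

(i) If $\supp h\subset(b,k)$, Lemma \ref{chain} for $\bar u$ gives $-\mu_{u\wedge b}\le\mu_u[h]\le\mu_{u\wedge k}$. Let $b\to0$ and $k\to\infty$. Any sequence $\lambda_j$ tending to $0$ or $\infty$ has a subsequence for which the functions $h(\cdot/\lambda_j)$ have disjoint supports. Along it, $\sum_j\mu_u[h(\cdot/\lambda_j)]\le\mu_u$. This proves the second assertion.

(ii) Apply Lemma \ref{chain} to $y=u\wedge2s-u\wedge s$ and $B=y^2/(2s)$, and test with $\eta$. We obtain
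\[
\frac1s\int_{\{s<u<2s\}}\eta F_u\cdot\nabla u\le\int\eta\,d\mu_{u\wedge2s}+\int\big(y|\partial_t\eta|+\one_{\{u<2s\}}|F_u||\nabla\eta|\big).
\]
It remains to use \eqref{ell} and the definition of $\mu_{u\wedge2s}$.

(iii) This is the classical argument for Lipschitz coefficients, cf.\ \cite{BGM}. Put $y=\bar u-\bar v$ and
\[
J=F_{\bar u}-F_{\bar v}=A(\bar u)\nabla y+(A(\bar u)-A(\bar v))\nabla\bar v .
\]
Then $J\cdot\nabla y\ge-C_{b,k}\,y^2|\nabla\bar v|^2$. Use Lemma \ref{chain} with $B'(y)=1\wedge(y^+/\eps)$ and let $\eps\to0$. This gives $\mu_{\bar u}-\mu_{\bar u\wedge\bar v}\le(\mu_{\bar u}-\mu_{\bar v})^+$. Now let $b\to0$, noting that $\mu_{u\wedge b}$ and $\mu_{v\wedge b}$ tend to zero locally in mass.
\end{proof}

Since $m>(d-2)^+/d$, we can fix $\gamma_0,\gamma,p$ such that
\begin{equation}\label{expo}
(1-m)^+<\gamma_0<1\wedge\frac2d,\quad 0<\gamma<m,\quad p=1\vee(m+\gamma),\quad p+2\gamma\le m+\gamma_0 .
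\end{equation}
For integers $K\ge2$ fix $h_K\in C_c^1(0,\infty)$ with $\one_{[1/K,K]}\le h_K\le\one_{[1/(K+1),K+1]}$. Put $H_K(s)=1+\int_1^sh_K$, so that $H_K(s)=s$ on $[1/K,K]$.

To a pair $u,v\in\cS(\Omega)$ we attach the function $f=u\wedge v$, the Jordan decomposition
\[
\mu_u\wedge\mu_v-\mu_f=\nu-\kappa ,
\]
and the positive measures
\[
\pi^\lambda=\sum_{w=u,v}\Big(\mu_w+\frac{\lambda^\gamma|\nabla w^m|^2}{(\lambda+w)^{m+\gamma}}\,dz\Big),\qquad
\omega^\lambda_K=\sum_{w=u,v,f}\mu_w[h_K(\cdot/\lambda)] .
\]
Again $\lambda=1$ is omitted. Inequality \eqref{min} says that $\nu=0$. Note that $\nu\le\pi^\lambda$ and
\begin{equation}\label{source}
\partial_t(w-f)-\dv(F_w-F_f)\ge\nu-\kappa\qquad\text{for }w=u,v .
\end{equation}
Summing Lemma \ref{basic}(ii) over dyadic $s$ shows that
\begin{equation}\label{pibound}
\sup_{\lambda>0}\pi^\lambda(O)<\infty\qquad\text{for }O\Subset\Omega .
\end{equation}
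Finally, let
\[
N(r)=\esssup_{|t|<r^2}\,(u(t)+v(t))_{B_r},\qquad \Pi(r)=r^{-d}\pi(Q_r).
\]

\begin{remark}\label{scale}
The change of variables $\tilde u(t,x)=\lambda^{-1}u(t_0+\lambda^{1-m}r^2t,x_0+rx)$ maps supersolutions to supersolutions for a new matrix, which satisfies \eqref{ell} and \eqref{lip} with the same $\Lambda$. The measures $\nu,\kappa,\pi,\omega_K$ of the new pair are the images of $\nu,\kappa,\pi^\lambda,\omega_K^\lambda$ divided by $\lambda r^d$. To apply a statement \emph{at scale $r$} means to make this change with $\lambda=1$.
\end{remark}

\begin{lemma}\label{tail}
Let $M\ge1$, $N(R)\le M$ and $k\ge4M$. For measurable $E\subset Q_R$ put $X=k^p|E\cap\{u\vee v\le k\}|+k^{-\gamma}\Pi(R)$. Then, with $C=C(M,R)$,
\[
\int_E(u+v)\le CX,\qquad\int_E(|F_u|+|F_v|)\le C\sqrt{X\,\Pi(R)} .
\]
\end{lemma}

\begin{proof}
Let $\phi=(u^{(m-\gamma)/2}-(2M)^{(m-\gamma)/2})^+$. Then $|\nabla\phi|^2dz\le C\pi$, and for a.e.\ $t$ the function $\phi(t)$ vanishes on at least half of $B_R$. By the inequalities of H\"older and Sobolev--Poincar\'e,
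\[
\int_{B_R}\phi^2u^{\gamma_0}\,dx\le\|\phi\|^2_{L^{2/(1-\gamma_0)}(B_R)}\|u\|_{L^1(B_R)}^{\gamma_0}\le C\int_{B_R}|\nabla\phi|^2dx .
\]
Hence $\int_{Q_R\cap\{u>4M\}}u^{p+\gamma}\le C\Pi(R)$, and likewise for $v$. It follows that $\int_E(1+u+v)^p\le CX$. This gives the first bound, and the second follows by the Cauchy--Schwarz inequality.
\end{proof}

\section{Separation of two supersolutions}\label{sep}

In this section $n$ runs through an unbounded set of integers, and $u_n,v_n\in\cS(Q_n)$ are supersolutions for a matrix $a_n$ satisfying \eqref{ell} and \eqref{lip}. Numbers $\theta_n\in(0,1]$ are given. We usually drop the index $n$ from $u,v,\theta$ and the objects attached to them. We assume that for every $R>0$:
\begin{enumerate}
\item[(H1)] $\limsup_{n\to\infty}(N(R)+\Pi(R))<\infty$;
\item[(H2)] $\omega_n(Q_R)/\theta\to0$, where $\omega_n$ is the measure $\omega_K$ of the $n$-th pair with $K=n$.
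\end{enumerate}
By Lemma \ref{tail}, $u,v,F_u,F_v$ are uniformly integrable on each $Q_R$ for large $n$. Lemma \ref{basic}(ii), summed over dyadic levels, gives $\int_{Q_R\cap\{u<s\}}|F_u|\le C_Rs^{m/2}$. Inserting this again into Lemma \ref{basic}(ii), we get
\begin{equation}\label{levels}
\int_{Q_R\cap\{s<u<2s\}}F_u\cdot\nabla u\le C_R\,s\min(1,s+s^{m/2}),\qquad s>0 .
\end{equation}

For $L\ge2$ define $\Theta_L$ on $[0,\infty)$ by
\[
\Theta_L'(r)=c_L\Big(\frac1{r+1/L}-\frac1{1+1/L}\Big)^+,\qquad\Theta_L(0)=0,\quad\Theta_L(1)=1 .
\]
Then $c_L\to0$ as $L\to\infty$. Fix $\delta\in(0,1/2]$ and put $\Theta(r)=\Theta_L(r/(\delta\theta))$. This function is concave, equals $1$ for $r\ge\delta\theta$, and satisfies
\begin{equation}\label{Theta}
r\Theta'\le c_L,\qquad r^2|\Theta''|\le c_L,\qquad(\Theta')^2\le c_L|\Theta''| .
\end{equation}
Let $\rho=(1-v/u)^+$ on $\{u>0\}$ and $\rho=0$ elsewhere. The function $\chi=\Theta(\rho)$ approximates $\one_{\{u>v\}}$. We write $o_*(1)$ for a quantity whose absolute value has $\limsup_{L\to\infty}\limsup_{n\to\infty}$ equal to zero.

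\begin{lemma}\label{weight}
Let $g\ge0$ be of class $C^{1,1}$ with compact support in $(0,\infty)$, and let $R>0$. Then in $Q_R$
\begin{equation}\label{w1}
\partial_t(\chi g(u))-\dv(\chi g'(u)F_u+G)+\chi g''(u)F_u\cdot\nabla u\ge-\tau ,
\end{equation}
where $G$ is a vector field, $\tau$ is a positive measure, and
\begin{equation}\label{w2}
\tau(Q_R)+\int_{Q_R}\big(|G|+g(u)|\nabla\chi|^2\big)=o_*(1).
\end{equation}
Moreover, with $C$ independent of $\delta$,
\begin{equation}\label{w3}
\limsup_{n\to\infty}\,\theta^{-2}\int_{Q_R\cap\{\rho<\delta\theta\}}g(u)|\nabla\rho|^2\le C\delta^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $B(s,s')=g(s)\Theta(1-s'/s)$ for $s'\le s$, and let $n$ be so large that $\supp g\subset(2/n,n)$. Apply Lemma \ref{chain} to $y=(H_n(u),H_n(f))$, whose equations are given by \eqref{muh}. The function $B$ vanishes for $s\notin\supp g$ and does not depend on $s'$ for $s'\le s/2$. Hence the terms containing $h_n'$ disappear, and $y$ may be replaced by $(u,f)$ in the others. Put
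\[
\Xi=\frac{g(u)}u\,\Theta'(\rho),\qquad I=(1-\rho)F_u-F_f .
\]
We have $B_1=g'\chi+(1-\rho)\Xi$ and $B_2=-\Xi$. So the left-hand side of \eqref{w1} with $G=\Xi I$ equals $\tilde\tau-P$, where $|\tilde\tau|\le C_{g,L,\delta}\,\omega_n/\theta$ and
\[
P=\frac gu\,\Theta''\,I\cdot\nabla\rho+\Big(\frac gu\Big)'\Theta'\,I\cdot\nabla u+\Big(g'-\frac gu\Big)\Theta'\,F_u\cdot\nabla\rho .
\]
Both $P$ and $G$ vanish unless $u\in\supp g$ and $\rho\le1/2$. There $f=(1-\rho)u$ gives
\[
I=uA(f)\nabla\rho+(1-\rho)(A(u)-A(f))\nabla u .
\]
By \eqref{ell} and \eqref{lip},
\begin{equation}\label{I}
|I|\le C(|\nabla\rho|+\rho|\nabla u|),\qquad I\cdot\nabla\rho\ge c|\nabla\rho|^2-C\rho^2|\nabla u|^2 .
\end{equation}
Let $W=g|\Theta''||\nabla\rho|^2$ and $V=\one_{\{u\in\supp g\}}|\nabla u|^2$. A nonnegative $C^{1,1}$ function with compact support satisfies $|g'|\le C\sqrt g$. Thus \eqref{Theta} and \eqref{I} yield
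\[
-P\ge cW-Cc_LV-C\sqrt{c_LWV}\ge\tfrac c2W-Cc_LV,\qquad|G|\le C\sqrt{c_LW}+Cc_L\sqrt V,
\]
with constants independent of $n,L,\delta$.

By \eqref{levels}, $V$ is bounded in $L^1(Q_{2R})$. Test the identity with the square of a cutoff function and absorb the term containing $\sqrt W$. By (H2), $\limsup_n\int_{Q_R}W\le C$ with $C$ independent of $L$ and $\delta$. Now \eqref{w1} and \eqref{w2} hold with $\tau=|\tilde\tau|+Cc_LV\,dz$, because $g|\nabla\chi|^2\le c_LW$. For $L=2$ we have $|\Theta''|\ge c(\delta\theta)^{-2}$ on $(0,\delta\theta)$, which gives \eqref{w3}.
\end{proof}

Let $g_0(s)=\int_0^s(1-r^m)^+dr$. For small $\eps>0$ let $\zeta_\eps$ be smooth, with $\one_{[2\eps,1/\eps]}\le\zeta_\eps\le\one_{[\eps,2/\eps]}$ and $s|\zeta_\eps'|+s^2|\zeta_\eps''|\le C$.

\begin{lemma}\label{cacc}
Let $k,R>0$, $\eta\in C_c^\infty(B_R)$ and $\Phi_k(t)=\int\chi g_0(u/k)\eta^2dx$. For $t_1<t_2$ in $(-R^2,R^2)$ outside a null set,
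\begin{align*}
\Phi_k(t_2)-\Phi_k(t_1)\ge{}&ck^{m-1}\int_{t_1}^{t_2}\!\!\int\chi\,|\nabla(1\wedge u/k)^m|^2\eta^2\\
&-C_\eta k^{m-1}(t_2-t_1)-o_*(1).
\end{align*}
The constants do not depend on $k$ or $R$, and the last term is uniform in $t_1,t_2$.
\end{lemma}

\begin{proof}
Put $g_k(s)=g_0(s/k)$. Use \eqref{w1} with $g=g_k\zeta_\eps$ and integrate against $\eta^2$ over $(t_1,t_2)$. The difference $\tilde g=g_k-g$ satisfies
\[
|\tilde g|+s|\tilde g'|+s^2|\tilde g''|\le C_k(s\wedge1)\one_{\{s\notin(2\eps,1/\eps)\}} .
\]
By (H1), \eqref{levels} and the flux bound preceding it, replacing $g$ by $g_k$ causes an error which tends to zero with $\eps$, uniformly in $L,t_1,t_2$ and large $n$. Finally, on $\{u<k\}$,
\[
-g_k''(u)F_u\cdot\nabla u\ge\Lambda^{-1}k^{-1-m}|\nabla u^m|^2,\qquad|g_k'(u)F_u|\le\Lambda k^{-1}|\nabla u^m| ,
\]
and both terms vanish elsewhere. Young's inequality completes the proof.
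\end{proof}

\begin{proposition}\label{nosep}
Assume {\rm(H1), (H2)}. For $\alpha\in(0,1)$ let
\[
U(t)=\{x\in B_2:\ u\ge\alpha,\ v\le(1-\delta\theta)u\},
\]
and define $U'(t)$ by exchanging $u$ and $v$. For all large $n$ we have $|U(t)|\wedge|U'(t)|<\alpha$ for a.e.\ $t\in(-4,4)$.
\end{proposition}

\begin{proof}
Suppose that, for infinitely many $n$, both measures are at least $\alpha$ on a set of times of positive measure. Below we choose an integer $l$ and finitely many levels $k\le\alpha$. After that we take $\eps$ small, then $L$ large, then $n$ large. Last, we pick a time $t_0$ in the above set such that $t_0$ and the endpoints of the intervals below avoid the null sets of Lemma \ref{cacc}. The constants $c,C,c_1,c_2$ depend only on $\alpha,d,m,\Lambda$.

Step 1. Take $\one_{B_2}\le\eta\le\one_{B_3}$. Then $\Phi_k(t_0)\ge\alpha g_0(1)$. By Lemma \ref{cacc} there is $c_1$ such that $\Phi_k\ge\alpha g_0(1)/2$ a.e.\ on
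\[
T_k=(t_0+c_1k^{1-m},\,t_0+2c_1k^{1-m}).
\]
Since $g_0(s)\le s\wedge1$, there is $c_2\in(0,1)$ such that
\[
|\{x\in B_3:\chi\ge c_2,\ u\ge c_2k\}|\ge2c_2\qquad\text{for a.e. }t\in T_k .
\]
The same argument with $u$ and $v$ exchanged shows that $v>u$, and hence $\chi=0$, on a subset of $B_3$ of measure at least $2c_2$.

Step 2. Let $k_j=2^{1-j}c_2k$ and
\[
\ell(s)=\sum_{j=1}^l1\wedge(2s/k_j-1)^+,\qquad Z=\chi\,\ell(u)\,\zeta_\eps(u).
\]
For a.e.\ $t\in T_k$, the function $Z(t)$ vanishes on a subset of $B_3$ of measure at least $c_2$. By (H1), for small $\eps$, it is at least $c_2l$ on another such subset. Poincar\'e's inequality gives $\int_{B_3}|\nabla Z|\,dx\ge cl$. On the other hand, if $4\eps<k_l$,
\[
|\nabla Z|\le\chi|\nabla\ell(u)|+l\zeta_\eps(u)|\nabla\chi|+Cl\eps^m|F_u| .
\]
Over $T_k\times B_3$, the last term has an arbitrarily small integral when $\eps$ is small. The integral of the middle term is $o_*(1)$ by \eqref{w2}. The summands of $\ell$ vary on disjoint intervals, so by the Cauchy--Schwarz inequality
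\[
cl^2|T_k|\le\sum_{j=1}^l\int_{T_k}\!\int_{B_3}\chi\,|\nabla(1\wedge u/k_j)^m|^2 .
\]
Now apply Lemma \ref{cacc} at the levels $k_j$, with a new cutoff $\one_{B_3}\le\eta\le\one_{B_4}$. Let $\Delta_{k,j}$ be the increment over $T_k$ of the corresponding function $\Phi_{k_j}$. The number $b_j=k_j^{m-1}|T_k|=c_1(2^{1-j}c_2)^{m-1}$ does not depend on $k$, and we obtain
\begin{equation}\label{contra}
cl^2\le Cl+\sum_{j=1}^lb_j^{-1}\Delta_{k,j}+o_*(1).
\end{equation}

Step 3. If $m\le1$, take $k=\alpha$. Then $b_j\ge c_1$ and $\Delta_{k,j}\le|B_4|$, so \eqref{contra} is false for large $l$.

If $m>1$, take the levels $k=2^{-i/(m-1)}\alpha$, $1\le i\le i_0$. The intervals $T_k$ are then adjacent. Since $\Phi_k(t)$ does not decrease when $k$ decreases, the sum of $\Delta_{k,j}$ over these levels is at most $|B_4|$ for each $j$. Averaging \eqref{contra} gives
\[
cl^2\le Cl+\frac{|B_4|}{i_0}\sum_{j=1}^lb_j^{-1}+o_*(1).
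\]
This is false if $l$ and then $i_0$ are chosen large.
\end{proof}

To pass from sets to measures we need one more hypothesis. Put
\[
Y=\theta^{-1}(|u-v|+|F_u-F_v|),\qquad E^\alpha=Q_2\cap\{u\vee v\notin[\alpha,1/\alpha]\}.
\]
\begin{enumerate}
\item[(H3)] The functions $Y$ are uniformly integrable on $Q_2$, and $\limsup_n\int_{E^\alpha}Y\to0$ as $\alpha\to0$.
\end{enumerate}
If $\theta_n=1$, then (H3) follows from (H1), by the remarks preceding \eqref{levels}.

\begin{proposition}\label{nosource}
Assume {\rm(H1)--(H3)}. Then
\begin{equation}\label{onesign}
\int_{-4}^4\min\Big(\int_{B_2}(u-v)^+dx,\int_{B_2}(v-u)^+dx\Big)dt=o(\theta).
\end{equation}
If in addition $\kappa(Q_2)=o(\theta)$, then $\nu(Q_1)=o(\theta)$.
\end{proposition}

\begin{proof}
Use Proposition \ref{nosep} with $\delta=\alpha^2$. Outside $E^\alpha$ and $U(t)$ we have $(u-v)^+\le\alpha\theta$, and symmetrically for $(v-u)^+$. At a.e.\ time one of $U(t),U'(t)$ has measure less than $\alpha$. So \eqref{onesign} follows from (H3) on letting $\alpha\to0$.

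Take $\eta\in C_c^\infty(B_2)$ with $\one_{B_1}\le\eta\le1$ and set
\[
y_n(t)=\theta^{-1}\int(u-f)\eta\,dx,\qquad j_n(t)=\theta^{-1}\int(F_u-F_f)\cdot\nabla\eta\,dx .
\]
Let $\bar\nu_n,\bar\kappa_n$ be the projections of $\eta\nu/\theta$ and $\eta\kappa/\theta$ on $(-4,4)$. By \eqref{source},
\[
dy_n+j_n\,dt+\bar\kappa_n\ge\bar\nu_n\ge0 .
\]
The functions $y_n,j_n$ are uniformly integrable and $\|\bar\kappa_n\|\to0$. Hence the positive measure on the left is locally bounded, and $y_n$ is bounded in $BV_{loc}$. Along a subsequence, $y_n\to y$ in $L^1$, $j_n\to j$ weakly in $L^1$, and $\bar\nu_n\to\bar\nu$ vaguely. Thus $dy+j\,dt\ge\bar\nu$. We take $y$ right-continuous.

We claim that $j=0$ a.e.\ on $T=\{y=0\}$. Fix $\alpha$ and $\delta$. On $T\times\{\eta>0\}$ the functions $(u-f)/\theta$ tend to zero in measure. So the part of this set outside $E^\alpha$ on which $\rho\ge\delta\theta$ has measure tending to zero. By (H3), its contribution to $\int_T|j_n|$ tends to zero. Outside $E^\alpha$, on $\{0<\rho<\delta\theta\}$, estimate \eqref{I} gives
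\[
|F_u-F_f|=|I+\rho F_u|\le C_\alpha(|\nabla\rho|+\delta\theta|\nabla u|).
\]
On $\{\rho=0\}$ we have $F_u=F_f$. By \eqref{w3} and \eqref{levels},
\[
\limsup_n\int_T|j_n|\le C_\alpha\delta+C\limsup_n\int_{E^\alpha}Y .
\]
Letting $\delta\to0$ and then $\alpha\to0$ proves the claim.

The nonatomic part of $dy$ vanishes on a level set of $y$ \cite[Proposition 3.92]{AFP}. The atoms of $dy$ in $T$ are negative, since $y\ge0$. Hence $\bar\nu(T)=0$. In the same way $\bar\nu$ vanishes on the zero set of the limit $y'$ built from $v-f$. By \eqref{onesign}, $y\wedge y'=0$ a.e., hence everywhere by right-continuity. Therefore $\bar\nu=0$. This applies to every subsequence, so $\nu(Q_1)=o(\theta)$.
\end{proof}

\section{The measure of the minimum of two supersolutions}

From now on $M=4^{d+2}$ and $q=(d+3)/(d+2)$. For a pair $u,v$ put $\hat u=H_{8M}(u)$, $\hat v=H_{8M}(v)$ and
\[
\cE(r)=r(|\nabla\hat u|^q)_{Q_r}^{1/q}+r(|\nabla\hat v|^q)_{Q_r}^{1/q},\qquad S(r)=(u+v)_{Q_r}.
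\]
Since $q<2$, we have $\cE(r)\le C\,\Pi(r)^{1/2}$.

\begin{lemma}\label{decay}
Let $u,v\in\cS(Q_1)$ and $\Pi(1)<\infty$. There are numbers $c_u,c_v$ with
\[
\|\hat u-c_u\|_{L^q(Q_1)}+\|\hat v-c_v\|_{L^q(Q_1)}\le C(\cE(1)+\Pi(1)).
\]
Moreover, there are $\sigma\in(0,1/8)$ and $C_1$, depending only on $d,m,\Lambda$, such that
\[
\cE(\sigma)+\Pi(\sigma)\le\tfrac14\cE(1)+C_1\Pi(1/2).
\]
\end{lemma}

\begin{proof}
By \eqref{muh}, $\partial_t\hat u-\dv(\tilde a\nabla\hat u)=\tau$ with $|\tau|\le C\pi$. Here $\tilde a=A(u)$ where $h_{8M}(u)>0$, and $\tilde a$ is the identity elsewhere. This is a linear uniformly parabolic equation. The first estimate follows from Poincar\'e's inequality in $x$, since the equation bounds the variation in time of a weighted spatial mean of $\hat u$ by $C(\cE(1)+\Pi(1))$.

In $Q_{1/3}$ a mollification $\hat u^\eps$ solves the same equation with right-hand side $\tau^\eps+\dv J^\eps$, where $J^\eps\to0$ in $L^2$. Let $\phi$ be the solution with this right-hand side which vanishes on the parabolic boundary. As $q<(d+2)/(d+1)$, the estimate for $L^1$ data \cite{BG} and the energy estimate give $\|\nabla\phi\|_{L^q}\le C\,\Pi(1/2)+o(1)$.

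The function $w=\hat u^\eps-\phi$ solves the homogeneous equation. Apply Caccioppoli's inequality, the De Giorgi--Nash estimates \cite{LSU} and Poincar\'e's inequality as above. For some $\alpha_0>0$ they give
\[
\sigma(|\nabla w|^2)^{1/2}_{Q_\sigma}\le C\operatorname*{osc}_{Q_{2\sigma}}w\le C\sigma^{\alpha_0}\|\nabla w\|_{L^q(Q_{1/3})} .
\]
Let $\eps\to0$, add the estimate for $v$, and choose $\sigma$ small. Finally, $\Pi(\sigma)\le(2\sigma)^{-d}\Pi(1/2)$.
\end{proof}

\begin{lemma}\label{means}
Let $N(1)\le M$, $\Pi(1)\le1$ and $\beta=1/(2(m\vee1))$. Then $\|u-(u)_{Q_1}\|_{L^1(Q_1)}\le C\,\Pi(1)^\beta$, and likewise for $v$. For $\sigma/2\le r\le1/2$,
\[
|S(r)-S(1)|\le C\,\Pi(1)^\beta,\qquad N(r)\le2^dS(1)+C\,\Pi(1)^\beta .
\]
\end{lemma}

\begin{proof}
Write $\Pi=\Pi(1)$. By Lemma \ref{tail}, $\int_{Q_1}|F_u|\le C\Pi^{1/2}$ and $\int_{Q_1\cap\{u>4M\}}u\le C\Pi$. Apply Poincar\'e's inequality in $x$ to $(u\wedge4M)^m$ and use the H\"older continuity of $s^{1/m}$ on bounded sets. This gives a function $c(t)$ with $\int_{Q_1}|u-c(t)|\le C\Pi^\beta$.

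For $\eta\in C_c^\infty(B_1)$, the equation shows that $t\mapsto\int u\eta\,dx$ has essential oscillation at most $C_\eta\Pi^{1/2}$. Hence $c(t)$ can be replaced by a constant, and so by $(u)_{Q_1}$. This proves the first two assertions. For the last one use the oscillation bound with $\one_{B_r}\le\eta\le\one_{B_{2r}}$.
\end{proof}

\begin{proposition}\label{onestep}
For every $\eps>0$ there is an integer $K\ge2$ with the following property. Let $u,v\in\cS(Q_K)$ and $\theta>0$ satisfy
\[
N(R)+\Pi(R)\le M\quad\text{for }2\le R\le K,\qquad(\kappa+\omega_K)(Q_K)\le\theta/K .
\]
Suppose that one of the following holds:
\begin{enumerate}
\item[\rm(a)] $\theta=1$;
\item[\rm(b)] $\cE(2)+\Pi(2)\le\theta\le1/K$ and $S(2)\ge1/M$.
\end{enumerate}
Then $\nu(Q_1)\le\eps\theta$. The number $K$ depends only on $\eps,d,m,\Lambda$.
\end{proposition}

\begin{proof}
Otherwise there is a counterexample for each $K=n$, and these satisfy (H1) and (H2). If (a) occurs infinitely often, Proposition \ref{nosource} gives a contradiction. So assume (b), in which case $\theta\to0$.

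By Lemma \ref{decay} at scale $2$, the function
\[
\Psi=|\hat u-c_u|+|\hat v-c_v|+|\nabla\hat u|+|\nabla\hat v|
\]
satisfies $\|\Psi\|_{L^q(Q_2)}\le C\theta$. By Lemma \ref{means}, $c_u-H_{8M}((u)_{Q_2})\to0$, and likewise for $v$. By symmetry we may assume $c_v\le c_u$. Put $b=1/(8M)$. Since $1/M\le S(2)\le M$, we have $3b\le c_u\le2M$ for large $n$.

The set $E=Q_2\cap\{\Psi\ge b\}$ has measure at most $C\theta^q=o(\theta)$. Lemma \ref{tail}, with $k$ arbitrarily large, gives
\begin{equation}\label{exc}
\int_E(u+v+|F_u|+|F_v|)=o(\theta).
\end{equation}
Outside $E$ we have $u=\hat u\in(2b,3M)$ and $v<3M$. After passing to a subsequence, there are two cases.

Suppose that $(c_u-c_v)/\theta\to\infty$. On $\{v>u\}\setminus E$ we have $v=\hat v$, $\Psi\ge c_u-c_v$ and $v-u+|F_v-F_u|\le C\Psi$. So the measure of this set tends to zero. By H\"older's inequality and \eqref{exc},
\[
\int_{Q_2}(v-f+|F_v-F_f|)=o(\theta).
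\]
Testing \eqref{source} for $w=v$ with a cutoff function gives $\nu(Q_1)=o(\theta)$, a contradiction.

Suppose that $(c_u-c_v)/\theta$ is bounded. Then outside $E$ also $v=\hat v\in(b,3M)$, and $Y\le C(1+\Psi/\theta)$, which is bounded in $L^q$. Together with \eqref{exc} this proves (H3). Proposition \ref{nosource} again gives a contradiction.
\end{proof}

\begin{proposition}\label{iter}
For every $M_0\ge1$ there are an integer $K$ and $\eps_0>0$ with the following property. Let $u,v\in\cS(Q_K)$ satisfy
\begin{gather}
N(1)+\Pi(1)>1,\qquad N(r)+\Pi(r)\le2^d\quad\text{for }1\le r\le K,\label{stop}\\
\pi(Q_r)\le M_0\nu(Q_r),\quad(\kappa+\omega_K)(Q_r)\le\eps_0\nu(Q_r)\quad\text{for }0<r\le K.\label{dens}
\end{gather}
Then $N(r)\le M$ for all $0<r\le1$.
\end{proposition}

\begin{proof}
Let $K_1$ be given by Proposition \ref{onestep} for $\eps=1/(4C_1M_0)$. We choose a small $\theta_0\le1/K_1$ and then a small $\eps_1$. Let $K_2$ be given by the same proposition for $\eps_1$, and put $K=2(K_1\vee K_2)$. The number $\eps_0$ is chosen last. Note that $\omega_{K_i}\le\omega_K$.

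Let $r_j=2\sigma^j$ and $\theta_j=2^{-j}\theta_0$. We prove by induction that
\begin{equation}\label{ind}
\begin{gathered}
\cE(r_j)+\Pi(r_j)\le\theta_j,\qquad S(r_j)\ge1/M,\\
N(r)+\Pi(r)\le M\quad\text{for }r_j/2\le r\le K .
\end{gathered}
\end{equation}

Since $\nu\le\pi$, we have $(\kappa+\omega_K)(Q_K)\le\eps_0(2K)^d$. For small $\eps_0$, case (a) of Proposition \ref{onestep} applies at scale $2$. With \eqref{dens} it gives $\Pi(2)\le M_0\eps_1$. Hence $\cE(2)+\Pi(2)\le\theta_0$ if $\eps_1$ is small. For small $\theta_0$ it follows that $\Pi(1)\le1/2$, so $N(1)\ge1/2$. Lemma \ref{means} at scale $2$ and \eqref{stop} now give
\begin{equation}\label{S2}
2^{-d-2}\le S(2)\le2^d .
\end{equation}
This proves \eqref{ind} for $j=0$.

Suppose that \eqref{ind} holds up to $j$, and let $r=K_1r_j/2$. Then $\Pi(r)\le C'\theta_j$ with $C'=C'(K_1,\theta_0)$. Indeed, if $r\le2$, then $r_{i+1}<r\le r_i$ for some $i\le j$ with $j-i$ bounded in terms of $K_1$. If $r>2$, then $j$ itself is bounded and \eqref{stop} applies. Thus
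\[
(\kappa+\omega_K)(Q_r)\le\eps_0C'K_1^d\,\theta_j(r_j/2)^d .
\]
For $\eps_0$ small, independently of $j$, case (b) applies at scale $r_j/2$ with $\theta=\theta_j$. With \eqref{dens} it gives $\Pi(r_j/2)\le\theta_j/(4C_1)$. By Lemma \ref{decay}, $\cE(r_{j+1})+\Pi(r_{j+1})\le\theta_{j+1}$.

By Lemma \ref{means}, $|S(r_i)-S(2)|\le C\sum_{l\ge0}\theta_l^\beta\le2^{-d-3}$ for all $i\le j+1$, if $\theta_0$ is small. In view of \eqref{S2}, $S(r_{j+1})\ge1/M$. For $r_{j+1}/2\le r\le r_j/2$ the same lemma gives
\[
N(r)+\Pi(r)\le2^d(2^d+1)+C\theta_0^\beta\le M .
\]
The induction is complete.
\end{proof}

\begin{theorem}\label{main}
Assume \eqref{ell}, \eqref{lip} and $m>(d-2)^+/d$. If $u,v\in\cS(\Omega)$, then $u\wedge v\in\cS(\Omega)$ and $\mu_{u\wedge v}\ge\mu_u\wedge\mu_v$. Equivalently,
\begin{equation}\label{kato}
\partial_t(u-v)^+-\dv\big(\one_{\{u>v\}}(F_u-F_v)\big)\le(\mu_u-\mu_v)^+ .
\end{equation}
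\end{theorem}

\begin{proof}
We have to show that $\nu=0$. Besicovitch's covering theorem holds for the nested family of centred boxes $Q_r^\lambda(z)$, with a constant $C_d$ depending only on $d$ \cite[Chapter I]{Gu}. It has two consequences for a positive Radon measure $\tau$. First, $D\tau(z)=\lim_{r\to0}\tau(Q_r(z))/\nu(Q_r(z))$ exists $\nu$-a.e.\ and is the density of the part of $\tau$ absolutely continuous with respect to $\nu$. Second, for open $O\Subset\Omega$ and $s>0$,
\begin{equation}\label{weak}
\nu\{z:\ \tau(Q^\lambda_r(z))>s\,\nu(Q^\lambda_r(z))\text{ for some }Q^\lambda_r(z)\subset O\}\le C_d\,\tau(O)/s .
\end{equation}

Step 1. Let $N_z(r)$ be the quantity $N(r)$ centred at $z$. We show that
\begin{equation}\label{unb}
\limsup_{r\to0}N_z(r)=\infty\qquad\text{for $\nu$-a.e. }z .
\end{equation}
At $\nu$-a.e.\ $z$, the derivatives of Lebesgue measure, of $\pi$ and of the measures below are finite. By the definition of $\nu$ and Lemma \ref{basic}(iii), at $\nu$-a.e.\ $z$ also
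\begin{equation}\label{ders}
D\mu_u\wedge D\mu_v-D\mu_f=1,\qquad D\mu_{u\wedge k}\wedge D\mu_{v\wedge k}-D\mu_{f\wedge k}\le0\quad(k\in\mathbb N).
\end{equation}
Suppose that $N_z(r)$ stays bounded at such a point. Since $\nu(Q_r(z))\ge cr^{d+2}$ for small $r$, there are arbitrarily small $r$ with $\nu(Q_{2r}(z))\le2^{d+3}\nu(Q_r(z))$.

The function $\eta_r=r^{-1}\int_r^{2r}\one_{Q_s(z)}\,ds$ is Lipschitz, with $r^2|\partial_t\eta_r|+r|\nabla\eta_r|\le C$. Apply Lemma \ref{tail} at scale $r$ with $R=2$ and $E=Q_2\cap\{u\vee v>k\}$. For $w=u,v,f$ and large $k$ it gives
\[
\Big|\int\eta_r\,d(\mu_w-\mu_{w\wedge k})\Big|\le Ck^{-\gamma/2}\pi(Q_{2r}(z)).
\]
Divide by $\int\eta_r\,d\nu$ and let $r\to0$ through the above radii. We obtain $|D\mu_w-D\mu_{w\wedge k}|\le Ck^{-\gamma/2}D\pi$ at $z$. For large $k$ this contradicts \eqref{ders}.

Step 2. Suppose that $\nu\ne0$. Choose a compact set $\Gamma$ with $\nu(\Gamma)>0$ and $\kappa(\Gamma)=0$, at every point of which \eqref{unb} holds. Let $\Gamma\subset O\Subset\Omega$ with $O$ open. By \eqref{pibound}, there is $M_0\ge1$ with $C_d\pi^\lambda(O)/M_0\le\nu(\Gamma)/3$ for all $\lambda$. Take $K$ and $\eps_0$ from Proposition \ref{iter}.

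Shrink $O$ so that $\kappa(O)$ is small. By Lemma \ref{basic}(i), we then have
\[
C_d(\kappa+\omega_K^\lambda)(O)/\eps_0\le\nu(\Gamma)/3
\]
for all large $\lambda$. By \eqref{weak}, for each such $\lambda$ there is $z\in\Gamma$ with
\begin{equation}\label{good}
\pi^\lambda(Q)\le M_0\nu(Q),\quad(\kappa+\omega^\lambda_K)(Q)\le\eps_0\nu(Q)\quad\text{whenever }Q=Q_r^\lambda(z)\subset O .
\end{equation}

Let $\mathcal N(r)$ be the value of $N(1)+\Pi(1)$ for the pair rescaled around $z$ with parameters $\lambda,r$, as in Remark \ref{scale}. If $Q^\lambda_r(z)\subset O$, then $\mathcal N(r)\le C_2/(\lambda r^d)$, with $C_2$ independent of $\lambda,z,r$. Put $r_*=(C_2/\lambda)^{1/d}$. Because $m>1-2/d$, both $r_*$ and $\lambda^{1-m}r_*^2$ tend to zero as $\lambda\to\infty$. Fix $\lambda$ so large that $Q^\lambda_{Kr_*}(z)\subset O$.

By \eqref{unb}, $\mathcal N(r)$ is unbounded as $r\to0$. Also $\mathcal N(r)\le2^d\mathcal N(r')$ for $r\le r'\le2r$. So there is a largest radius $r_0$ of the form $2^{-i}r_*$, $i\ge1$, with $\mathcal N(r_0)>1$. The pair rescaled with parameters $\lambda,r_0$ satisfies \eqref{stop}, and it satisfies \eqref{dens} by \eqref{good}. Proposition \ref{iter} shows that $\mathcal N(r)\le M$ for all $r\le r_0$, a contradiction.
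\end{proof}

\section{The Cauchy problem with measure data}

We say that $u$ is a \emph{solution} of \eqref{eq} if $u\in\cS(\R^{1+d})$, $u=0$ for $t<0$, $\mu_u=\mu$, and for every $T>0$
\begin{equation}\label{class}
\esssup_{t<T}\|u(t)\|_{L^1}+\sup_{k>0}k^{-m}\int_0^T\!\!\int_{\R^d}|\nabla(u\wedge k)^m|^2<\infty .
\end{equation}
These are the usual a priori bounds for measure data. We use them to control the flux at spatial infinity and to obtain compactness.

\begin{lemma}\label{compact}
Let $u_n\in\cS(\R^{1+d})$ be locally bounded in $L^\infty_tL^1_x$, uniformly in $n$. Suppose that
\[
\|\mu_{u_n}\|+k^{-m}\int|\nabla(u_n\wedge k)^m|^2\le C\qquad\text{for all }n,k .
\]
Then a subsequence converges a.e.\ and in $L^1_{loc}$ to some $u\in\cS(\R^{1+d})$, and $\mu_{u_n}\to\mu_u$ vaguely.
\end{lemma}

\begin{proof}
By Lemma \ref{tail} with $v=0$, the sequences $u_n$ and $F_{u_n}$ are locally uniformly integrable. For $0<b<k$ the functions $b\vee(u_n\wedge k)$ are locally bounded in $L^2_tH^1_x$. Their time derivatives are sums of locally bounded measures and divergences of fields bounded in $L^2$. By the Aubin--Simon theorem \cite{Si} and a diagonal argument, a subsequence of $u_n$ converges a.e., hence in $L^1_{loc}$, to some $u$.

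The gradients $\nabla(u_n\wedge k)^m$ converge weakly in $L^2$, and $a(\cdot,u_n\wedge k)\to a(\cdot,u\wedge k)$ a.e.\ on $\{u>0\}$. On $\{u=0\}$ the gradients tend to zero in $L^1_{loc}$, by the energy bound at small levels. Hence $F_{u_n\wedge k}\to F_{u\wedge k}$ weakly, and $\mu_{u\wedge k}\ge0$. By uniform integrability, $F_u\in L^1_{loc}$ and $F_{u_n}\to F_u$ weakly in $L^1_{loc}$.
\end{proof}

\begin{theorem}\label{cauchy}
Assume \eqref{ell}, \eqref{lip} and $m>(d-2)^+/d$. For every finite positive measure $\mu$ on $[0,\infty)\times\R^d$, problem \eqref{eq} has exactly one solution $u$. Moreover:
\begin{enumerate}
\item[\rm(i)] $\|u(t)\|_{L^1}=\mu([0,t]\times\R^d)$ for a.e.\ $t>0$, and $\int|\nabla(u\wedge k)^m|^2\le\Lambda k^m\|\mu\|$ for all $k>0$.
\item[\rm(ii)] Two solutions $u,v$ satisfy, for a.e.\ $s<t$,
\[
\|(u-v)^+(t)\|_{L^1}\le\|(u-v)^+(s)\|_{L^1}+(\mu_u-\mu_v)^+([s,t]\times\R^d).
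\]
In particular $\mu_u\le\mu_v$ implies $u\le v$.
\item[\rm(iii)] If $\mu_n\to\mu$ against bounded continuous functions, then the corresponding solutions converge to $u$ in $L^1((0,T)\times\R^d)$ for every $T$.
\end{enumerate}
\end{theorem}

\begin{proof}
Step 1. Let $u$ be a solution. Summing Lemma \ref{tail} over unit cylinders shows that $F_u$ is integrable on $\{t<T,\ u>k\}$ for some $k$. By \eqref{class} and the Cauchy--Schwarz inequality,
\[
\int_0^T\!\!\int_{B_R}\one_{\{s<u<2s\}}|F_u|\le Cs^{m/2}\min(R^d,1/s)^{1/2}\le Cs^{(m-1+\gamma_0)/2}R^{d\gamma_0/2}.
\]
Sum over dyadic $s\le k$ and use \eqref{expo}. This gives $\int_0^T\int_{B_R}|F_u|=o(R)$ as $R\to\infty$. We may therefore integrate the equation, and also \eqref{kato}, over $\R^d$. This proves the mass identity in (i), and (ii). Taking $s<0$ in (ii) gives comparison and uniqueness.

Step 2. Approximate $\mu$ weakly by smooth functions $\mu_n\ge0$, compactly supported in $\{t>0\}$, with $\|\mu_n\|\le\|\mu\|$. Let $k_n=1/n+\int\|\mu_n(t)\|_\infty dt$. The equation
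\[
\partial_tu_n-\dv\big(A(z,n^{-1}\vee(u_n\wedge k_n))\nabla u_n\big)=\mu_n,\qquad u_n=1/n\ \text{ for }t\le0,
\]
is uniformly parabolic. The linear theory \cite{LSU} and Schauder's fixed point theorem, applied on expanding cubes with boundary value $1/n$, give a weak solution. It satisfies $1/n\le u_n\le k_n$ and $\|u_n(t)-1/n\|_{L^1}\le\|\mu\|$. Testing with $(u_n\wedge k)^m-(n^{-1}\wedge k)^m$ gives the energy bound in (i).

The truncation in the coefficient is thus inactive. Lemma \ref{chain}, with concave approximations of $s\wedge k$, shows that $u_n\in\cS(\R^{1+d})$. By Lemma \ref{compact}, a subsequence converges to a solution of \eqref{eq}. The energy bound passes to the limit.

Step 3. In (iii), convergence in $L^1_{loc}$ follows from (i), Lemma \ref{compact} and uniqueness. The norm of the $n$-th solution in $L^1((0,T)\times\R^d)$ is $\int(T-t)^+d\mu_n$, which tends to the norm of $u$. Hence the convergence holds in $L^1((0,T)\times\R^d)$.
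\end{proof}

\begin{theorem}\label{asym}
If two solutions satisfy $\|\mu_u\|=\|\mu_v\|$, then $\|u(t)-v(t)\|_{L^1}\to0$ as $t\to\infty$ outside a null set. In particular, $u$ approaches the solution with datum $\|\mu_u\|\delta_0$.
\end{theorem}

\begin{proof}
By Theorem \ref{cauchy}(i), (ii), the two functions $\|(u-v)^\pm(t)\|_{L^1}$ have a common limit $b$. Suppose that $b>0$. As in Step 1 above, $\mu_f([0,t]\times\R^d)=\|f(t)\|_{L^1}$, so $\mu_f$ is finite.

Rescale around the origin with $\lambda_n\to0$ and $r_n=\lambda_n^{-1/d}$. This preserves masses, and the time unit $\lambda_n^{1-m-2/d}$ tends to infinity. The rescaled pairs $u_n,v_n$ satisfy (H1) by Theorem \ref{cauchy}(i). By Lemma \ref{basic}(i), they satisfy (H2) with $\theta=1$ if $\lambda_n$ decreases fast enough. So \eqref{onesign} holds.

The data of $u_n$ concentrate at the origin. Testing with a cutoff function, we get for a.e.\ $t\in(T/2,T)$
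\[
\int_{\R^d\setminus B_2}u_n(t)\,dx\le o(1)+C\int_0^T\!\!\int_{B_2}|F_{u_n}| ,
\]
and likewise for $v_n$. By uniform integrability this is less than $b/2$ for small $T$ and large $n$. Then both integrals $\int_{B_2}(u_n-v_n)^\pm dx$ exceed $b/4$ a.e.\ on $(T/2,T)$. This contradicts \eqref{onesign}.
\end{proof}

\begin{proposition}\label{example}
Let $m=1$, $d\ge1$ and $\alpha\in(0,1)$. There is a symmetric matrix $a$ satisfying \eqref{ell} and
\[
|a(z,s)-a(z,s')|\le C|\log s-\log s'|^\alpha
\]
for which \eqref{eq} with $\mu=\delta_0$ has two solutions, both smooth and positive for $t>0$.
\end{proposition}

\begin{proof}
Let $v$ be the fundamental solution of $\partial_t-\Delta$ and let $y=x/\sqrt t$. Take a nonzero function $0\le\psi\in C_c^\infty(\{y_1>1\})$ and an integer $l\ge1/(1-\alpha)$. Put
\[
\phi(y)=\eps\psi(y)^l-\eps'\psi(-y)^l,\qquad u=ve^{\phi(y)},
\]
where $\eps'>0$ is chosen so that $u(t)$ has mass one. Then $\eps'\to0$ as $\eps\to0$, and $|\nabla\phi|\le C|\phi|^\alpha$.

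By self-similarity, $\partial_tu=-\dv(uy/(2\sqrt t))$. Also $\nabla u=-u\xi/(2\sqrt t)$ with $\xi=y-2\nabla\phi(y)$. For small $\eps$ we have $|\xi|\ge1/2$ on $\supp\phi$. Hence there is a symmetric matrix $b(y)$ with $b\xi=2\nabla\phi$ and $|b|\le C|\nabla\phi|\le1/2$. It follows that $\partial_tu=\dv((\mathrm{Id}+b)\nabla u)$ for $t>0$. Define
\[
a(t,x,s)=\mathrm{Id}+b(y)\,\min\Big(1,\Big(\frac{\log(s/v(t,x))}{\phi(y)}\Big)^+\Big)
\]
where $t>0$ and $\phi(y)\ne0$, and $a=\mathrm{Id}$ elsewhere. Then
\[
|a(z,s)-a(z,s')|\le C|\phi|^\alpha\min\big(1,|\log(s/s')|/|\phi|\big)\le C|\log(s/s')|^\alpha .
\]
Since $a(\cdot,v)=\mathrm{Id}$ and $a(\cdot,u)=\mathrm{Id}+b$, both functions solve the equation for $t>0$. They tend to the Dirac mass as $t\to0$, and their gradients are integrable on $(0,T)\times\R^d$. Testing with their truncations gives \eqref{class}. The truncations are supersolutions for $t>0$ and tend to zero in $L^1$ as $t\to0$. So $u$ and $v$, extended by zero, are solutions of \eqref{eq}.
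\end{proof}

\section{The obstacle problem}

Let $\mu$ be as before and let $\psi$ be a measurable function on $(0,\infty)\times\R^d$. Denote by $\mathcal K(\mu,\psi)$ the set of solutions $w$ of \eqref{eq}, with finite data $\mu_w\ge\mu$, such that $w\ge\psi$ a.e. As is usual in potential theory, a \emph{solution of the obstacle problem} is a least element $u$ of $\mathcal K(\mu,\psi)$. Its reaction is the positive measure $\mu_u-\mu$.

\begin{theorem}\label{obst}
Under the assumptions of Theorem \ref{cauchy}, suppose that $\psi$ lies below some solution of \eqref{eq}. Then the obstacle problem has a solution for every $\mu$. The solutions $u_1,u_2$ for data $\mu_1,\mu_2$ satisfy, for a.e.\ $t>0$,
\[
\|(u_1-u_2)^+(t)\|_{L^1}\le(\mu_1-\mu_2)^+([0,t]\times\R^d).
\]
If $\psi$ is itself a solution of \eqref{eq} with datum $\mu_\psi$, then for all $t\ge0$
\begin{equation}\label{LS}
0\le(\mu_u-\mu)([0,t]\times\R^d)\le(\mu_\psi-\mu)^+([0,t]\times\R^d).
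\end{equation}
\end{theorem}

\begin{proof}
If $\psi\le w$ for a solution $w$, then by comparison the solution with datum $\mu\vee\mu_w$ belongs to $\mathcal K=\mathcal K(\mu,\psi)$. The minimum of two solutions satisfies \eqref{class} and has a finite measure. So Theorem \ref{main} shows that $\mathcal K$ is closed under minima.

Hence there is a decreasing sequence $w_n\in\mathcal K$ along which $\int e^{-t}w\,dz$ tends to its infimum over $\mathcal K$. By Theorem \ref{cauchy}(i), $\|\mu_{w_n}\|\le\|\mu_{w_1}\|$. By Lemma \ref{compact}, $u=\lim w_n$ belongs to $\mathcal K$. For $w\in\mathcal K$ we have $u\wedge w\in\mathcal K$, so $u\le w$ by minimality of the integral.

The solution $w$ with datum $\mu_{u_2}+(\mu_1-\mu_2)^+$ lies above $u_2$ and belongs to $\mathcal K(\mu_1,\psi)$. Thus $(u_1-u_2)^+\le w-u_2$, and the mass identity gives the first estimate. To obtain \eqref{LS}, compare in the same way $u$ with the solution whose datum is $\mu\vee\mu_\psi$, and use right-continuity in $t$.
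\end{proof}

\begin{remark}
Estimate \eqref{LS} is a Lewy--Stampacchia inequality in integrated form. For linear principal part and measures of finite energy, the inequality is stated in \cite{Kl} as an inequality between measures. We do not claim that stronger form here.
\end{remark}

\end{document}
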